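\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eff}{\mathcal{E}}
\newcommand{\noeff}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kb}{\bar\kappa}

\begin{document}

\title{Leadership Without Limit Uniqueness: How Informed Followers Create Non-Monotone Equilibria in Global Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leader observes a Gaussian signal of the state and takes a visible action, after which privately informed followers decide whether to join her. Such games are usually solved in threshold strategies, and \cite{KL23} leave open whether other equilibria exist. We show that they do, and that they destroy limit uniqueness. Take any smooth symmetric payoffs with strict complementarities, and let the followers be sufficiently better informed than the leader. Then the number of equilibria grows at least as fast as the reciprocal of the noise, and infinitely many distinct outcomes survive as the noise vanishes. In these outcomes coordination succeeds about two thirds of the time on a band of states that does not shrink with the noise. With linear payoffs this occurs whenever the followers' noise is at most one fifth of the leader's, even though the threshold equilibrium is unique. A perfectly informed leader, by contrast, achieves efficiency in every equilibrium.
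\end{abstract}

\section{Introduction}

In many coordination problems somebody moves first. A prominent investor takes a position, a manager starts working, or a vanguard takes to the streets, and the others decide after seeing what she did. Global games are a natural tool for these situations, because in static games a little private noise selects a single outcome. Once the first move is observed, however, it carries information, and the iterated dominance argument behind that selection breaks down. The usual response is to restrict attention to threshold strategies, prove that there is one threshold equilibrium, and use it as the prediction. This paper asks whether anything is lost in doing so.

We work in the framework of \cite{KL23}. A leader chooses whether to exert effort, and $n\ge2$ followers observe her choice and then choose simultaneously. Efforts are complements, the prior is flat, and signals are Gaussian. Kyriazis and Lou argue that well-informed followers can undermine the leader, in the sense that many strategies become rationalizable. They turn to rationalizability in part because they cannot exclude non-monotone equilibria. It has therefore remained unclear whether the failure of leadership they describe can occur when all players hold correct beliefs.

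Our main result is that it can. Fix the ratio of the followers' noise to the leader's at a small enough value, and let the overall noise $\sigma$ tend to zero. There is a threshold equilibrium whose thresholds converge to a state $t^*$. We construct, in addition, on the order of $1/\sigma$ equilibria in which the leader and the followers switch back and forth between their actions as their signals rise. The switches can fill a band of states around $t^*$ whose width stays fixed as $\sigma\to0$. Inside the band, coordination succeeds at some states below $t^*$ and fails at some states above it. Different widths give different limit outcomes, so limit uniqueness fails. The result holds for all smooth symmetric payoffs with strict complementarities. In the linear model of Kyriazis and Lou it holds at parameters where the threshold equilibrium is unique.

The mechanism is a reversal of complementarity. If followers refuse to follow at some signals, the leader becomes more cautious, and her effort becomes better news. Refusal at one signal can therefore encourage effort at another. Refusal also has the usual direct, discouraging effect. Between signals that are far apart, the indirect effect is the stronger one when a follower's signal is closer to another follower's than to the leader's.

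We complement the main result by studying a well-informed leader. If she knows the state, the equilibrium is unique and efficient, however precise the followers' signals are. In the linear model, uniqueness survives a small amount of noise in her signal, and every equilibrium, monotone or not, is nearly efficient when she is much better informed than her followers.

\subsection{Related Literature}

Limit uniqueness in static global games is due to \cite{CvD93} and \cite{FMP03}; see also \cite{MS03}. In static monotone supermodular games the extremal equilibria are monotone \citep{VZV07}, so a unique monotone equilibrium is the unique equilibrium. Our theorem shows that this implication fails as soon as one player's move is observed.

The closest work is \cite{KL23} and its earlier version, \cite{KL22}. We take from them the game, the threshold equations for linear payoffs, and the idea that a signaling effect competes with a miscoordination effect. They prove that with a perfectly informed leader the monotone equilibrium is unique. Our Proposition~\ref{p:informed} removes the restriction to monotone strategies by making their comparison of the leader's and the followers' payoffs state by state. We do not use their results on rationalizability. The restriction to threshold strategies is also made in the sequential game of \cite{CDMS04} and in the dynamic games of \cite{D07} and \cite{Q22}.

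Endogenous information is known to restore multiplicity in other ways: through the choices of an informed policy maker who opposes the agents \citep{AHP06}, through prices \citep{AW06}, and through the survival of a regime \citep{AHP07}. \cite{LY26} obtain several cutoff equilibria from a hidden defensive action. In those papers the multiplicity is visible while the agents use cutoffs. Here the players have identical payoff functions, every history is on the equilibrium path, and the multiplicity can be invisible in cutoff strategies. \cite{KLM07} show that monotonicity can fail because of congestion, which is absent from our model. On leading by example, see \cite{H98} and \cite{KSH07}.

On the technical side, we describe an equilibrium as a chain of weakly interacting transition points. This viewpoint is borrowed from the study of fronts in reaction--diffusion equations \citep{CP89} and of localized patterns in threshold integral equations \citep{A77}. We use no results from that literature.

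\subsection{Organization of the Paper}

Section 2 describes the model. Section 3 states and explains the main result. Section 4 treats a well-informed leader, and Section 5 concludes. Appendix A proves the main result, and Appendix B proves the remaining propositions.

\section{The Model}

There are a \emph{leader} (she) and $n\ge2$ \emph{followers} (he). Each player either exerts effort ($\eff$) or does not ($\noeff$). The leader moves first. The followers see her action and then move simultaneously. Action $\noeff$ pays zero. Action $\eff$ pays $u(\theta,k)$, where $\theta\in\mathbb R$ is the state and $k\in\{0,\dots,n\}$ is the number of other players who exert effort. We assume that $u$ is strictly increasing in $k$ and continuously differentiable in $\theta$, and that $\partial_\theta u$ lies between two positive constants. The model of \cite{KL23} is the \emph{linear} case
\[
u(\theta,k)=\theta+k/n-1,\qquad\text{for which we write } c=(n-1)/n .
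\]

The prior on $\theta$ is uniform on the real line. The leader observes $y=\theta+\sigma_L\varepsilon_L$ and follower $j$ observes $x_j=\theta+\sigma_F\varepsilon_j$, where the errors are independent standard Gaussian variables. Except in Proposition~\ref{p:informed}, both $\sigma_L$ and $\sigma_F$ are positive. Put
\[
\sigma=\sqrt{\sigma_L^2+\sigma_F^2},\qquad \gamma=\sigma_F/\sigma_L,\qquad r=\sigma_L/\sigma,\qquad s=\sigma_F/\sigma .
\]
We write $\Phi$ and $\phi$ for the standard Gaussian distribution function and density, $\phi_\tau$ for the $N(0,\tau^2)$ density, and $Z$ for a standard Gaussian variable.

Let $\ell(y)$ be the probability that the leader exerts effort. Let $b_j(x)$ be the probability that follower $j$ \emph{refuses}, that is, chooses $\noeff$ after she has chosen $\eff$. Let $q(\theta)$ and $B_j(\theta)$ be the corresponding probabilities given the state. The \emph{outcome} is the probability that everybody exerts effort,
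\[
P(\theta)=q(\theta)\prod_{j}\bigl(1-B_j(\theta)\bigr).
\]

An \emph{equilibrium} is a perfect Bayesian equilibrium. The leader has dominance regions, so every follower type assigns positive probability to both of her actions, and Bayes' rule determines all beliefs. Play after $\noeff$ affects neither her incentives nor $P$, and an equilibrium of that continuation always exists.\footnote{Start with no follower exerting effort, and repeatedly let a type exert effort if and only if this is strictly profitable. By complementarity the strategies increase, and by dominated convergence their limit is an equilibrium of the continuation.} We therefore identify an equilibrium with $(\ell,b_1,\dots,b_n)$, up to null sets. It is \emph{monotone} if each player exerts effort exactly when his or her signal exceeds a threshold.

\section{Analysis and Main Results}

\subsection{Fronts and Islands}

Suppose that at state $\theta$ each follower refuses independently with probability $B$. The payoffs from effort to the leader, and to a follower who has seen her exert effort, are
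\[
\Pi_L(\theta,B)=\EE\,u\bigl(\theta,n-\mathrm{Bin}(n,B)\bigr),\qquad
\Pi_F(\theta,B)=\EE\,u\bigl(\theta,n-\mathrm{Bin}(n-1,B)\bigr).
\]
Both are polynomials in $B$ with strictly negative derivative on $[0,1]$. In the linear case they are $\theta-B$ and $\theta-cB$.

Our equilibria are assembled from two local patterns. To describe them, measure signals in units of $\sigma$ and freeze the state in the payoff function at a value $t$.

At a \emph{front}, followers refuse below $0$ and the leader exerts effort above $\kappa$. The leader at $\kappa$ and the follower at $0$ are indifferent when the following two expressions vanish:
\[
G_1(t,\kappa)=\EE\,\Pi_L\Bigl(t,\Phi\Bigl(-\frac{\kappa+rZ}{s}\Bigr)\Bigr),\qquad
G_2(t,\kappa)=\EE\Bigl[\Phi\Bigl(\frac{sZ-\kappa}{r}\Bigr)\Pi_F\bigl(t,\Phi(-Z)\bigr)\Bigr].
\]
On an \emph{island}, followers refuse only on $[-\beta,0]$, and the leader always exerts effort. The probability of refusal at the rescaled state $v$ is $B_\beta(v)=\Phi(-v/s)-\Phi(-(v+\beta)/s)$. The followers at both edges are indifferent when
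\[
G_3(t,\beta)=\EE\,\Pi_F\bigl(t,B_\beta(sZ)\bigr)
\]
vanishes. Subscripts on $G_1,G_2,G_3$ denote partial derivatives.

\begin{definition}
A ratio $\gamma\in(0,1)$ is \emph{regular} if there is a point $(t^*,\kappa^*,\beta^*)$, with $\beta^*>0$, at which $G_1=G_2=G_3=0$ and
\begin{enumerate}
\item[(R1)] $J:=G_{1\kappa}G_{2t}-G_{2\kappa}G_{1t}>0$;
\item[(R2)] $\EE\,\Pi_L\bigl(t^*,B_{\beta^*}(y+rZ)\bigr)>0$ for every $y$.
\end{enumerate}
\end{definition}

Condition (R1) says that a higher state encourages the marginal follower even after the leader has adjusted to it. Condition (R2) says that the island is too small to deter the leader.

\begin{lemma}\label{l:regular}
(a) For every $u$ and $n\ge2$, every sufficiently small $\gamma>0$ is regular.\\
(b) In the linear case, every $\gamma\in(0,1/5]$ is regular, for every $n\ge2$.
\end{lemma}

\subsection{Main Results}

For $\zeta>0$ define
\[
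P^\zeta(\theta)=\begin{cases}0&\text{if }\theta<t^*-\zeta,\\ 2/3&\text{if }t^*-\zeta\le\theta\le t^*+2\zeta,\\ 1&\text{if }\theta>t^*+2\zeta.\end{cases}
\]

\begin{theorem}\label{t:main}
Fix a regular $\gamma$.
\begin{enumerate}
\item[(i)] For all small $\sigma$ there is a monotone equilibrium, and its thresholds tend to $t^*$ as $\sigma\to0$.
\item[(ii)] For every $\epsilon>0$ there is $\bar\eta>0$ with the following property. Let $\sigma>0$, and let $N\ge1$ be any integer with $\eta:=N\sigma\le\bar\eta$. Then there is a symmetric pure equilibrium in which $\ell$ switches exactly $2N+1$ times and each $b_j$ switches exactly $4N+1$ times. With $\zeta=\eta\sqrt{2\log(1/\eta)}$, its outcome satisfies
\begin{equation}\label{e:outcome}
\Bigl|\int_I\bigl(P(\theta)-P^\zeta(\theta)\bigr)\dd\theta\Bigr|\le\Bigl(\epsilon+\frac1N\Bigr)\zeta\qquad\text{for every bounded interval }I .
\end{equation}
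\end{enumerate}
\end{theorem}

The essential point is that $\bar\eta$ does not depend on $\sigma$. We may hold $\eta$ fixed and let $N$ grow as the noise vanishes. Call a function a \emph{limit outcome} if it is the weak$^*$ limit of equilibrium outcomes along some sequence $\sigma\to0$, with $\gamma$ fixed.

\begin{corollary}\label{c:limit}
If $\gamma$ is regular, the game has at least $\lfloor\bar\eta/\sigma\rfloor$ non-monotone equilibria, and it has infinitely many limit outcomes. In infinitely many of these, coordination succeeds with positive probability on a positive-measure set of states below $t^*$, and fails with positive probability on a positive-measure set of states above $t^*$.
\end{corollary}

An analysis in threshold strategies gives no warning of this.

\begin{proposition}\label{p:monotone}
In the linear case, fix any $\gamma>0$. For all small $\sigma$ there is exactly one monotone equilibrium.
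\end{proposition}

\subsection{Where Does the Multiplicity Come From?}

In the equilibria of Theorem~\ref{t:main}(ii), followers refuse on long intervals of signals, which we call \emph{blocks}, and the leader withholds effort on almost the same intervals. Each end of a block is a front. Between consecutive blocks lies a long stretch of effort with one island near its middle.

Two forces act on the marginal follower at a front. First, the neighboring island makes the leader more cautious, so her effort is better news. This force is proportional to the probability $X$ that the marginal leader assigns to a follower's signal reaching the island. The island also discourages the follower directly. But the difference between two followers' signals has variance $2\sigma_F^2$, which is less than $\sigma^2$ when $\gamma<1$, so at long distances the direct effect is negligible. Second, the effort he observed may have come from a leader type on the far side of the block. In that case the state probably lies inside the block, which is bad news. This force is proportional to the probability $Y$ of such a leader type. A front located at state $t$ thus obeys
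\begin{equation}\label{e:heuristic}
J(t-t^*)+c_1X-c_2Y\approx0
\end{equation}
for some constants $c_1,c_2>0$.

The two fronts of a block share the same $Y$, and the two fronts on either side of an island share nearly the same $X$. By \eqref{e:heuristic}, $X$ falls across each block and $Y$ rises across each stretch of effort. The chain starts below $t^*$ with $Y=0$ and ends above $t^*$ with $X=0$. Each step moves $X$ or $Y$ by an amount of order $\sigma$, up to logarithms, so the chain can have on the order of $1/\sigma$ links. Most blocks are about as long as the distance from a front to an island. This is the source of the fraction $2/3$.

This reasoning is not a proof. The error in \eqref{e:heuristic} does not vanish with $\sigma$, so it is far larger than a single step. The proof instead compares each switching point with its mirror image across the adjacent block or island. The large errors cancel by symmetry, and the remainder is small relative to a step.

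\subsection{Discussion}

The equilibria we construct use no off-path beliefs and no public randomization. Their outcomes also differ in kind from the monotone one. Each front contributes an amount of order $\sigma$ to $\int qB_j\dd\theta$, which measures how often the leader exerts effort and follower $j$ refuses. This miscoordination disappears in the monotone limit, but is at least of order $\eta$ in ours. We make no claim that these equilibria are stable under learning.

The proof of Theorem~\ref{t:main} uses $u$ only through $\Pi_L$ and $\Pi_F$. It also applies, for small $\gamma$, when the leader has her own payoff function $u_L$ satisfying our assumptions, provided that $u_L(t^0,0)<0<u_L(t^0,n)$ at the state $t^0$ where $\int_0^1\Pi_F(t^0,B)\dd B=0$. It does not cover the discontinuous payoffs of \cite{CDMS04}.

\section{Extension: The Leader Is Well Informed}

We now reverse the informational advantage. The results of this section concern all equilibria, including mixed, asymmetric and non-monotone ones. The first settles the question of non-monotone equilibria in the main model of \cite{KL23}.

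\begin{proposition}\label{p:informed}
Let $\sigma_L=0$. For every $u$ and every $\sigma_F>0$ the equilibrium is unique. The leader exerts effort if and only if $u(\theta,n)>0$, and every follower copies her action.
\end{proposition}

When the leader knows the state, she has already accepted the risk that followers refuse. A follower faces less risk than she does, because he knows that she has exerted effort. When she has only a signal, he may know something about that risk which she does not. The next result bounds the resulting damage. In the linear case effort is efficient exactly when $\theta>0$, and the leader never exerts effort at a negative signal.

\begin{proposition}\label{p:bounds}
In the linear case, every equilibrium is symmetric, and:
\begin{enumerate}
\item[(i)] no follower refuses at a signal above $(n-1)/(2n)$;
\item[(ii)] the leader exerts effort, and no follower refuses, at every signal above
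\[
\bar\theta=\Bigl(6n\,\ee^{-(1+\gamma^2)/(8n)}+2n\sigma_L\Bigr)^{1/2};
\]
\item[(iii)] for each $\sigma_F$, the equilibrium is unique, and is monotone, if $\sigma_L$ is small enough.
\end{enumerate}
\end{proposition}

\section{Conclusion}

One observed move is enough to undo the selection that global games provide. When followers are much better informed than their leader, vanishing noise leaves infinitely many outcomes, even where the threshold equilibrium is unique. When the leader knows the state, the equilibrium is unique and efficient. Informed followers can therefore undermine leadership in equilibrium, but only if the leader is herself uncertain.

Some questions remain. We have not characterized all limit outcomes, and our construction gives only narrow bands. We also do not know whether limit uniqueness holds for a fixed large $\gamma$. In the linear case, Proposition~\ref{p:bounds} shows only that any failure is confined to an exponentially small set of states.

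\section*{Appendix A: Proofs of the Main Results}

We use the \emph{variation-diminishing property} of the Gaussian kernel \citep[Chapter 5]{K68}: if $h$ has polynomial growth, is not almost everywhere zero, and changes sign at most $k$ times, then $\phi_\tau*h$ has at most $k$ real zeros, counted with multiplicity. We also use the hazard rate $H(\kappa)=\phi(\kappa)/\Phi(-\kappa)$, which satisfies $H(\kappa)>\kappa$, $0<H'<1$, and $\kappa(H(\kappa)-\kappa)\to1$ as $\kappa\to\infty$.

\subsection*{Proof of Lemma \ref{l:regular}}

(a) Integration by parts gives
\[
G_1=u(t,0)-\EE\Bigl[\Phi\Bigl(\frac{\kappa-sZ}{r}\Bigr)\,\partial_B\Pi_L\bigl(t,\Phi(-Z)\bigr)\Bigr].
\]
With $r=\sqrt{1-s^2}$, both $G_1$ and $G_2$ are therefore $C^1$ in $(t,\kappa,s)$ near $s=0$. At $s=0$,
\[
G_1=\Phi(-\kappa)u(t,0)+\Phi(\kappa)u(t,n),\qquad G_2=\Phi(-\kappa)\bar\Pi(t),\qquad\bar\Pi(t):=\int_0^1\Pi_F(t,B)\dd B .
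\]
The function $\bar\Pi$ has a unique zero $t^0$, and $u(t^0,0)<0<u(t^0,n)$. So the system has a solution $(t^0,\kappa^0)$. There $G_{2\kappa}=0$ and $G_{1\kappa},G_{2t}>0$, so $J>0$. The implicit function theorem gives solutions $(t^*,\kappa^*)$, with $J>0$, for all small $s$. At $s=0$ we have $\partial_sG_2=\phi(\kappa^0)\,\EE[Z\,\Pi_F(t^0,\Phi(-Z))]>0$. Hence $\bar\Pi(t^*)\le-C's$ for some $C'>0$ and all small $s$.

As $\beta$ rises from $0$ to $\infty$, $G_3(t^*,\beta)$ falls strictly from $u(t^*,n)>0$ to $\bar\Pi(t^*)<0$, so it has a zero $\beta^*$. Since $\Pi_F$ is Lipschitz in $B$,
\[
0=G_3(t^*,\beta^*)\le-C's+C''\,\Phi\bigl(-\beta^*/(\sqrt2s)\bigr).
\]
Thus $\beta^*=O(s\sqrt{\log(1/s)})\to0$. Finally $\EE B_{\beta^*}(y+rZ)\le\phi(0)\beta^*$ for every $y$, which gives (R2) for small $s$.

(b) For now let $\gamma>0$ be arbitrary. Given a follower's signal $0$ and the leader's signal $v$, another follower's signal is $N(s^2v,\,s^2(2-s^2))$. It is negative with probability $\Phi(-av)$, where $a=s/\sqrt{2-s^2}=\gamma/\sqrt{2+\gamma^2}<1$. Put $S(\kappa)=\EE[\Phi(-aZ)\mid Z>\kappa]$, which is decreasing and less than $1/2$. Then
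\[
G_1=t-\Phi(-\kappa),\quad G_2=\Phi(-\kappa)\bigl(t-cS(\kappa)\bigr),\quad G_3=t-c\Bigl(\frac12-\Phi\Bigl(-\frac{\beta}{\sqrt2s}\Bigr)\Bigr).
\]
Let $W(\kappa)=G_2(\Phi(-\kappa),\kappa)$. Then $W>0$ on $(-\infty,0]$, $W(\infty)=0$, and
\[
W'(\kappa)=\phi(\kappa)\bigl[c\,\Phi(-a\kappa)-2\Phi(-\kappa)\bigr].
\]
On $[0,\infty)$ the ratio $\Phi(-a\kappa)/\Phi(-\kappa)$ increases strictly from $1$ to $\infty$, because $H(\kappa)>aH(a\kappa)$. So $W$ first falls and then rises to $0$. It has a unique zero $\kappa^*>0$, is negative beyond it, and satisfies $J=-W'(\kappa^*)>0$. This gives (R1), with $t^*=\Phi(-\kappa^*)=cS(\kappa^*)$.

Now let $\gamma\le1/5$, so that $a<0.141$ and $s^2\le1/26$. Let $\Phi(-\kappa_1)=1/5$, so that $H(\kappa_1)<1.4$. Then $S(\kappa_1)\ge\frac12-a\phi(0)H(\kappa_1)>0.42$. As $c\ge1/2$, we get $W(\kappa_1)<0$, and hence $t^*>1/5$. The equation $G_3=0$ reads
\[
\Phi\Bigl(-\frac{\beta^*}{\sqrt2s}\Bigr)=\frac12-S(\kappa^*)>\frac12-S(0)=\frac{\arctan a}{\pi}\ge\frac{0.993\,s}{\sqrt2\,\pi}>0.223\,s ,
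\]
and it has a solution $\beta^*>0$. On the other hand, $\Phi(-z)\le\phi(z)/z$ gives
\[
\Phi\Bigl(-\frac1{2\sqrt2s}\Bigr)\le2\sqrt2\,\phi(0)\,\ee^{-13/8}s<0.223\,s .
\]
Thus $\beta^*<1/2$, and the expression in (R2) is at least $t^*-\phi(0)\beta^*>0.2-0.1995>0$. \qed

\subsection*{Proof of Theorem \ref{t:main}}

Measure signals and states in units of $\sigma$. For a symmetric profile $(\ell,b)$ we have $B=\phi_s*b$ and $q=\phi_r*\ell$. The gains from effort of the leader and of a follower have the signs of
\[
\cL(y)=\int\phi_r(v-y)\,\Pi_L(\sigma v,B(v))\dd v,\qquad
\cF(x)=\int\phi_s(v-x)\,q(v)\,\Pi_F(\sigma v,B(v))\dd v .
\]
We first find strategies for which these gains vanish at all switching points (Steps 1--4). We then check that the strategies are best responses (Step 5) and compute the outcome (Step 6).

All derivatives of $G_1,G_2,G_3$ are evaluated at $(t^*,\kappa^*,\beta^*)$. Clearly $G_{1t}$, $G_{2t}$, $G_{3t}$ and $G_{1\kappa}$ are positive, and $G_{3\beta}<0$. From $G_2=0$ we get $u(t^*,1)<0<u(t^*,n)$. Moreover $G_{2\kappa}>0$. Indeed, $-G_{2\kappa}$ is obtained by multiplying the integrand of $G_2$ by $r^{-1}H((\kappa^*-sZ)/r)$. This factor is strictly decreasing in $Z$, while that integrand has mean zero and changes sign once, from negative to positive. Define the positive constants
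\begin{gather*}
\lambda_0=-\partial_B\Pi_L(t^*,0),\qquad\lambda_1=-\partial_B\Pi_L(t^*,1),\\
c_1=\lambda_0G_{2\kappa},\qquad c_2=\lambda_1G_{2\kappa}-u(t^*,1)G_{1\kappa},\qquad \kb=|\kappa^*|+1 .
\end{gather*}

\medskip\noindent\underline{Step 1: Configurations.}
A \emph{configuration} consists of a number $t_0$ and a string of signed distances between successive switching points,
\[
w_0,\ \kappa_0,\ \alpha_0,\ \beta_1,\ \alpha_1,\ \kappa_1,\ w_1,\ \kappa_2,\ \alpha_2,\ \beta_2,\ \dots,\ \kappa_{2N-1},\ w_N,\ \kappa_{2N},\ \alpha_{2N},
\]
with $w_0=\alpha_{2N}=\infty$. The point between $w_0$ and $\kappa_0$ is at $t_0/\sigma$. Followers refuse exactly on the intervals $w_i$ (block $i$) and $\beta_i$ (island $i$). The leader switches at the $2N+1$ points between $\kappa_j$ and $\alpha_j$, starting from $\noeff$ on the far left. The two endpoints of $\kappa_j$ form \emph{front} $j$; a negative $\kappa_j$ only reverses their order. Block $i\ge1$ lies between fronts $2i-1$ and $2i$. Island $i$ lies between fronts $2i-2$ and $2i-1$.

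Call the entries $w$ and $\alpha$ \emph{long}, and the entries $\kappa$ and $\beta$ \emph{short}. Long and short entries alternate. The \emph{value} of a short entry is the entry itself. The values of $\alpha_j$ and $w_i$ are
\[
X_j=\Phi(-\alpha_j),\qquad Y_i=\Phi(-w_i-\kappa_{2i}),
\]
so that $X_{2N}=Y_0=0$. We use $t_0$ and the values as coordinates. Let $\delta=\sqrt\eta$, and let $\mathcal B$ be the compact box
\begin{gather*}
|t_0-t^*|,\ |\kappa_j-\kappa^*|,\ |\beta_i-\beta^*|\le\delta,\\
\sigma(N-i+1)\le X_{2i-2},\,X_{2i-1}\le\delta,\qquad\sigma i\le Y_i\le\delta\qquad(1\le i\le N).
\end{gather*}
From now on, $o(\cdot)$ and $O(\cdot)$ refer to $\eta\to0$, uniformly in $\sigma$, $N$ and the configuration. Note that $\sigma\le\eta=o(\zeta)$ and $\zeta=o(\delta)$.

On $\mathcal B$, every long entry is at least some $A=A(\eta)\to\infty$. Put $\Lambda=\sqrt{2\log(1/\eta)}$, so that $\zeta=N\sigma\Lambda$. Jensen's inequality and $N!\ge(N/\ee)^N$ give
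\[
\sum_{i=1}^N\sqrt{2\log(1/(\sigma i))}\le N\sqrt{2\log(\ee/\eta)} .
\]
Since $\Phi(-z)\le\ee^{-z^2/2}$ for $z\ge0$, the lower bounds in $\mathcal B$ imply that
\begin{equation}\label{e:length}
\text{the $3N$ finite long entries sum to at most }(3+o(1))N\Lambda .
\end{equation}
In particular, every switching point $p$ satisfies $\sigma p=t^*+o(1)$.

The \emph{separation} of two entries, or of two switching points, is the sum of the long entries strictly between them. A configuration is \emph{$K$-slow} if the values of any two entries of the same kind ($w$, $\kappa$, $\alpha$ or $\beta$), at separation $D'$, differ by at most $K\sigma(1+D')$. Constants below may depend on $K$ unless we say otherwise. In a $K$-slow configuration, the two $\kappa$'s adjacent to block $i$ differ by at most $K\sigma(1+w_i)$. Since $\phi(w_i-\kb)(1+w_i)=o(1)$,
\begin{equation}\label{e:Y}
\Phi(-w_i-\kappa)=Y_i+o(\sigma)\qquad\text{for either $\kappa$ adjacent to block $i$.}
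\end{equation}

\medskip\noindent\underline{Step 2: Distant points are negligible.}
A \emph{mirror pair} is a pair of switching points of one of the following types:
\begin{enumerate}
\item[(a)] the leader's points, or the followers' points, at the two fronts of block $i\ge1$;
\item[(b)] the leader's points, or the followers' points, at the two fronts on either side of island $i$;
\item[(c)] the two edges of island $i$;
\item[(d)] the right edge of island $i$ and the left edge of island $i+1$.
\end{enumerate}
Its separation $D$ is $w_i$, $\alpha_{2i-2}+\alpha_{2i-1}$, $0$, and $\alpha_{2i-1}+w_i+\alpha_{2i}$, respectively. Call a quantity \emph{negligible} if it is $o(\sigma)(1+D)$.

Read the string leftward from one point of the pair and rightward from the other. There are two ways to do this. Each gives two lists $(d_k)$ and $(\tilde d_k)$ whose entries have the same kinds in the same order. If one list ends first, with $\infty$, continue it by copying the other. Let $z_m=d_1+\dots+d_m$ and $\tilde z_m=\tilde d_1+\dots+\tilde d_m$. These are the distances to corresponding switching points.

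\begin{lemma}\label{l:far}
For a $K$-slow configuration in $\mathcal B$, the following are negligible:
\begin{enumerate}
\item[(i)] the sum of $|\Phi(-z_m)-\Phi(-\tilde z_m)|$ over all $m$ such that $d_1,\dots,d_m$ include at least two long entries;
\item[(ii)] the sum of $|\Phi(-z_m/(\sqrt2s))-\Phi(-\tilde z_m/(\sqrt2s))|$ over all $m$ such that they include at least one;
\item[(iii)] $|\Phi(-z_2)-\Phi(-\tilde z_2)|$, when $d_1,d_2$ are an $\alpha$ and a $\beta$ in either order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d,\tilde d$ be entries of the same kind at separation $D'$. We claim that for $e\ge\kb$,
\begin{equation}\label{e:one}
|\Phi(-d-e)-\Phi(-\tilde d-e)|\le C\sigma(1+D')\,\ee^{-e^2/8}.
\end{equation}
For short entries, the left side is at most $\phi(e-\kb)|d-\tilde d|$. For two $\alpha$'s, it is at most $\ee^{-e^2/2}|X-\tilde X|$, because $\phi(v+e)\le\ee^{-e^2/2}\phi(v)$ for $v,e\ge0$. For two $w$'s, let $\kappa,\tilde\kappa$ be the entries adjacent to the two blocks on the sides that face each other. By \eqref{e:Y}, changing $w+\kappa$ to $\tilde w+\tilde\kappa$ with $e-\kappa$ fixed costs at most $\ee^{-(e-\kb)^2/2}(|Y-\tilde Y|+o(\sigma))$. The remaining shift by $\kappa-\tilde\kappa$ costs at most $\phi(e)|\kappa-\tilde\kappa|$. Slowness now gives \eqref{e:one}.

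To compare $z_m$ with $\tilde z_m$, pass from each list to the entrywise maximum of the two, changing one entry at a time in the order $k=1,\dots,m$. When entry $k$ is changed, let $e$ be the sum of the other $m-1$ current entries. If $e=\infty$, the change costs nothing. The earlier entries are already at their maxima, so the separation $D'$ of $d_k$ and $\tilde d_k$ is at most $D$ plus twice the sum of the earlier long entries.

In case (i), at least $m/5$ of the other entries are long, and there are at most three short entries for each of them. Hence $e$ is at least half the sum of the other long entries. This gives $e\ge mA/10$ and $D'\le D+4e$. By \eqref{e:one}, each of the at most $2m$ changes costs at most $C\sigma(1+D)\exp(-m^2A^2/1000)$. Summing over $m$ proves (i).

For (ii), note that $\sqrt2s<1$ because $\gamma<1$. So, uniformly for $v\ge A/2$, we have $\phi_{\sqrt2s}(v)\le\phi(v)$ and $\phi_{\sqrt2s}(v)=o(1)\,\phi(v+3\kb)$. The first bound and (i) handle the terms with two or more long entries. The remaining terms have $m\le3$. For them, repeat the procedure with $3\kb$ added to $e$. Each change has $e\ge\kb$ and $D'\le D+2e$, so
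$|\Phi(-z_m-3\kb)-\Phi(-\tilde z_m-3\kb)|=O(\sigma)(1+D)$. The second bound finishes the proof of (ii).

For (iii), changing $\beta$ is negligible by \eqref{e:one}, since $e\ge A$ and $D'\le D+2e$. Changing $\alpha$ costs at most $\ee^{-A\beta^*/2}|X-\tilde X|$, and $|X-\tilde X|\le K\sigma(1+D)$.
\end{proof}

\medskip\noindent\underline{Step 3: Comparing mirror images.}
For a mirror pair, let $\Delta$ denote a quantity at the right point minus the same quantity at the left point. A front is associated with its own $\kappa$, the $X$ of the adjacent $\alpha$, and the $Y$ of its block. An island edge is associated with its island's $\beta$ and the $X$ of the adjacent $\alpha$.

\begin{lemma}\label{l:mirror}
There is a constant $C_0$, independent of $K$, such that for $K$-slow configurations in $\mathcal B$ and small $\eta$, pairs of the four types satisfy
\begin{align*}
\text{(a)}\quad&\begin{pmatrix}\Delta\cL\\ \Delta\cF\end{pmatrix}=\sigma D\begin{pmatrix}G_{1t}\\ G_{2t}\end{pmatrix}+M_a\begin{pmatrix}\Delta\kappa\\ \Delta X\end{pmatrix}+o(\sigma D),\qquad M_a=\begin{pmatrix}G_{1\kappa}&-\lambda_0\\ G_{2\kappa}&0\end{pmatrix};\\
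\text{(b)}\quad&\begin{pmatrix}\Delta\cL\\ \Delta\cF\end{pmatrix}=\sigma D\begin{pmatrix}G_{1t}\\ G_{2t}\end{pmatrix}+M_b\begin{pmatrix}\Delta\kappa\\ \Delta Y\end{pmatrix}+o(\sigma D),\qquad M_b=\begin{pmatrix}G_{1\kappa}&\lambda_1\\ G_{2\kappa}&u(t^*,1)\end{pmatrix};\\
\text{(c)}\quad&|\Delta\cF+u(t^*,n)\Delta X|\le C_0\sigma;\\
\text{(d)}\quad&\Delta\cF=\sigma D\,G_{3t}+G_{3\beta}\Delta\beta-u(t^*,n)\Delta X+o(\sigma D).
\end{align*}
\end{lemma}

\begin{proof}
Recenter the strategies at a switching point $p$, and freeze the state in the payoffs at $t=\sigma p$. The gains at $p$ become
\[
L(t,b)=\int\phi_r(v)\,\Pi_L(t,B(v))\dd v,\qquad F(t,b,\ell)=\int\phi_s(v)\,q(v)\,\Pi_F(t,B(v))\dd v,
\]
up to an error $O(\sigma)$ whose constant depends only on $u$. Both $L$ and $F$ are unchanged if the strategies are reflected about $0$. Let $(b,\ell)$ be the strategies seen from the right point of the pair, and let $(\tilde b,\tilde\ell)$ be the reflected strategies seen from the left point.

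The two frozen states differ by $\Delta t=\sigma(D+O(1))$. On bounded sets, both profiles converge to an isolated front or island, possibly reflected. So changing $t$ contributes $(G_{it}+o(1))\Delta t$, where $i=1$ for a leader's point, $i=2$ for a follower's point at a front, and $i=3$ for an island edge.

For fixed $t$, put $B_\nu=\nu B+(1-\nu)\tilde B$. Fubini's theorem gives
\begin{equation}\label{e:compare}
\begin{aligned}
L(t,b)-L(t,\tilde b)&=\int(b-\tilde b)\,\phi\,h_0\dd z,\\
F(t,b,\ell)-F(t,\tilde b,\tilde\ell)&=\int(\ell-\tilde\ell)\,\phi\,h_1\dd z+\int(b-\tilde b)\,\phi_{\sqrt2s}\,h_2\dd z,
\end{aligned}
\end{equation}
with the uniformly bounded weights
\begin{align*}
h_0(z)&=\int_0^1\EE\,\partial_B\Pi_L\bigl(t,B_\nu(r^2z+rsZ)\bigr)\dd\nu,\qquad h_1(z)=\EE\,\Pi_F\bigl(t,B(s^2z+rsZ)\bigr),\\
h_2(z)&=\int_0^1\EE\bigl[\tilde q(V)\,\partial_B\Pi_F(t,B_\nu(V))\bigr]\dd\nu,\qquad V=z/2+sZ/\sqrt2 .
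\end{align*}
Each of $b-\tilde b$ and $\ell-\tilde\ell$ is a signed sum of indicators of the intervals between corresponding switching points. By Lemma~\ref{l:far}, all these intervals together make a negligible contribution, except for the following.

\begin{center}\small
\begin{tabular}{lll}
point $p$ & other switching point & contribution\\ \hline
leader's point & followers' point at distance $\kappa$ & $G_{1\kappa}\Delta\kappa$\\
 & far end of the block, at $\kappa+w$ & $\lambda_1\Delta Y$\\
 & near edge of the island, at $\alpha$ & $-\lambda_0\Delta X$\\ \hline
followers' point at a front & leader's point at distance $\kappa$ & $G_{2\kappa}\Delta\kappa$\\
 & leader's point across the block & $u(t^*,1)\Delta Y$\\ \hline
island edge & other edge, at distance $\beta$ & $G_{3\beta}\Delta\beta$\\
 & leader's point at distance $\alpha$ & $-u(t^*,n)\Delta X$\\ \hline
\end{tabular}
\end{center}

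We check that the last column is correct up to negligible terms. In the three rows with a short distance, the interval shrinks to a point, and the weight converges to its value for an isolated front or island. By \eqref{e:compare}, the limiting coefficient is the stated derivative of $G_1$, $G_2$ or $G_3$.

In the four rows with a long distance, the interval consists of distances in some $[z',z'']$, with $A-\kb\le z'\le z''\le\infty$. Its $\phi$-mass is $|\Delta X|$, or $|\Delta Y|+o(\sigma)$ by \eqref{e:Y}. All but a fraction $o(1)$ of this mass lies in $[z',z'+1]$. On the relevant side of $p$, both $b$ and $\tilde b$ are constant at distances between $O(1)$ and $z'-O(1)$. They equal $1$ there if we look across a block, and $0$ otherwise. For $z\in[z',z'+1]$, the points $r^2z$ and $s^2z$ lie in this range, and their distance from its ends tends to infinity. So $h_0\to-\lambda_1$ and $h_1\to u(t^*,1)$ across a block, and $h_0\to-\lambda_0$ and $h_1\to u(t^*,n)$ otherwise.

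By slowness, each increment in the table is $O(\sigma)(1+D)$. Errors $o(1)$ in the coefficients are therefore negligible.

It remains to collect terms. For types (a), (b) and (d) we have $D\ge A$, so $O(\sigma)=o(\sigma D)$. For type (a), $\Delta Y=0$. For type (b), $\Delta X=O(\sigma)$. For type (c), $\Delta\beta=0$ and the negligible terms are $o(\sigma)$. What is left in that case is the freezing error and the effect of $\Delta t=\sigma\beta_i$, and both are bounded by a multiple of $\sigma$ that does not involve $K$.
\end{proof}

\medskip\noindent\underline{Step 4: A fixed point.}
We have $\det M_a=c_1$ and $\det M_b=-c_2$. Put
\[
\xi_a=-M_a^{-1}(G_{1t},G_{2t})^\top,\qquad\xi_b=-M_b^{-1}(G_{1t},G_{2t})^\top .
\]
The second coordinates of $\xi_a$ and $\xi_b$ are $-J/c_1<0$ and $J/c_2>0$. Let
\[
\varrho=\frac12\min\Bigl\{\frac J{c_1},\frac J{c_2}\Bigr\},\qquad K_0=\frac{2C_0}{u(t^*,n)},\qquad K_1=\frac{G_{3t}+u(t^*,n)(|\xi_a|+\varrho)+1}{|G_{3\beta}|}.
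\]
Let $M$ be the Jacobian of $(G_1,G_2,G_3)$ at $\omega^*=(t^*,\kappa^*,\beta^*)$. Its determinant is $-JG_{3\beta}\ne0$. Given a configuration in $\mathcal B$, define new increments and new initial values as follows. Here $D$ and the gains are computed in the given configuration.
\begin{enumerate}
\item[(a)] For each block $i\ge1$, replace $\xi=(\Delta\kappa,\Delta X)/(\sigma D)$ by the projection of $\xi-M_a^{-1}(\Delta\cL,\Delta\cF)^\top/(\sigma D)$ onto the closed ball of radius $\varrho$ about $\xi_a$.
\item[(b)] For each island, do the same with $(\Delta\kappa,\Delta Y)$, $M_b$ and $\xi_b$.
\item[(c)] For each pair of type (c), replace $\Delta X$ by the projection of $\Delta X+\Delta\cF/u(t^*,n)$ onto $[-K_0\sigma,K_0\sigma]$.
\item[(d)] For each pair of type (d), replace $\Delta\beta$ by the projection of $\Delta\beta-\Delta\cF/G_{3\beta}$ onto $[-K_1\sigma D,K_1\sigma D]$.
\item[(e)] Let $R\in\mathbb R^3$ list the gains at the leader's point of front $0$, the followers' point of front $0$, and the left edge of island $1$. Replace $\omega=(t_0,\kappa_0,\beta_1)$ by the projection of $\omega-M^{-1}R$ onto the closed ball of radius $\delta/2$ about $\omega^*$.
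\end{enumerate}
Rebuild the coordinates by summing the new increments. Start from the new $\kappa_0$, the new $\beta_1$ and $Y_0=0$ on the left, and from $X_{2N}=0$ on the right.

This defines a continuous map, and for small $\eta$ it sends $\mathcal B$ into itself. Indeed, by \eqref{e:length} the absolute values of the new increments sum to $O(\zeta)=o(\delta)$, which gives all the bounds that involve $\delta$. The new $Y$ rises by at least $\varrho A\sigma\ge\sigma$ from each block to the next. Moving leftward, the new $X$ rises by at least $\varrho A\sigma\ge(K_0+1)\sigma$ across each block, and falls by at most $K_0\sigma$ across each island. This gives the lower bounds. By Brouwer's theorem the map has a fixed point.

At the fixed point, the actual increments lie in the sets onto which we projected. Summing them shows that the configuration is $K$-slow for a constant $K$ determined by $\xi_a,\xi_b,\varrho,K_0,K_1$. It also shows that every $X_j$ and $Y_i$ is $O(\zeta)$. So Lemma~\ref{l:mirror} applies. The points projected in (a) and (b) are $\xi_a+o(1)$ and $\xi_b+o(1)$. The point projected in (c) has absolute value at most $K_0\sigma/2$. The point projected in (d) has absolute value less than $K_1\sigma D$, because its $\Delta X$ is the increment across block $i$, which is at most $(|\xi_a|+\varrho)\sigma D$ in absolute value.

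For (e), apply \eqref{e:compare} with $(\tilde b,\tilde\ell)$ an isolated front or island. Seen from the leader's point of front $0$, the function $b-\tilde b$ is supported on $[\alpha_0,\infty)$. It equals $1$ on island $1$, which has $\phi$-mass $(1-o(1))X_0$. Seen from the followers' point, $\ell-\tilde\ell$ is supported beyond $\alpha_0+A-\kb$, and $b-\tilde b$ is supported beyond $\alpha_0-\kb$ and is integrated against $\phi_{\sqrt2s}$. Both integrals are $o(X_0)$. Seen from the island, both integrals are $O(X_0+X_1)$, and the frozen state is $t_0+O(\zeta)$. Hence
\begin{equation}\label{e:base}
R=\bigl(G_1(t_0,\kappa_0)-\lambda_0X_0+o(\zeta),\ \ G_2(t_0,\kappa_0)+o(\zeta),\ \ G_3(t_0,\beta_1)+O(\zeta)\bigr).
\end{equation}
It follows that $\omega-M^{-1}R=\omega^*+o(\delta)$.

Thus none of the projections moves its argument. At a fixed point this means that $R=0$, and that the gains are equal at the two points of every mirror pair. Mirror pairs link every switching point to one of the three points in (e). So every player is indifferent at each of his or her switching points.

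\medskip\noindent\underline{Step 5: Best responses.}
Let $d$ be the distance from a signal to the nearest switching point of $b$. We first choose a large constant $\bar d>\kb+\beta^*+1$ and then take $\eta$ small.

Suppose $d\ge\bar d$ and $b=0$ at the signal. The signal lies to the right of $t_0/\sigma$, so the corresponding state is at least $t^*-o(1)$. Near the signal, $B$ is close to $0$ and $q$ is close to $1$. Both gains are then at least $u(t^*,n)/2>0$.

Suppose $d\ge\bar d$ and $b=1$ at the signal. Let $\bar p$ be the last switching point of $b$, which lies at least $d$ to the right of the signal. For $\Pi=\Pi_L$ or $\Pi_F$,
\[
\Pi(\sigma v,B(v))\le\Pi(t^*,B(v))+o(1)+C\sigma(v-\bar p)^+ .
\]
So the leader's gain is at most $u(t^*,0)/2<0$. For a follower with signal $x$, condition on the leader's effort. Her signal $y$ then has density proportional to $\phi(y-x)\ell(y)$, and the state is $V=x+s^2(y-x)+rsZ$. We have $\ell=1$ on a unit interval within distance $d+\kb+1$ of $x$. Hence the event $|y-x|>3d/2$ has vanishing probability, and makes a vanishing contribution to $\EE|y-x|$, as $d\to\infty$. Since $s^2<1/2$, it follows that $|V-x|\le7d/8$ with probability tending to one, and that $\EE(V-\bar p)^+\to0$. On the event $|V-x|\le 7d/8$ we have $B(V)\ge1-2\Phi(-d/(8s))$. His conditional gain is therefore at most $u(t^*,1)/2<0$.

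It remains to treat $d\le\bar d$. There the recentered gains converge uniformly, together with their first derivatives, to those of an isolated front or island at state $t^*$. At a front, the leader's limiting gain is $G_1(t^*,\cdot)$, which has positive derivative and vanishes at $\kappa^*$. At an island it is positive, by (R2). The follower's limiting gain at a front is the convolution of $\phi_s$ with
\[
\Phi\bigl((v-\kappa^*)/r\bigr)\,\Pi_F\bigl(t^*,\Phi(-v/s)\bigr),
\]
which changes sign once. So $0$ is its only zero, the zero is simple, and the gain is positive to its right. At an island his limiting gain is $\phi_s*\Pi_F(t^*,B_{\beta^*}(\cdot))$. Since $B_{\beta^*}$ is unimodal, this has at most two zeros, counted with multiplicity. They are $-\beta^*$ and $0$, so both are simple, and the gain is positive outside the island and negative inside it.

Convergence in $C^1$ now shows that the zeros found in Step 4 are the only zeros of $\cL$ and $\cF$, and that the signs between them agree with $\ell$ and $b$. The configuration is an equilibrium with the stated numbers of switches.

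\medskip\noindent\underline{Step 6: The outcome.}
Because $X_j,Y_i=O(\zeta)$, every long entry is at least $(1-o(1))\Lambda$. Together with \eqref{e:length}, this gives
\begin{equation}\label{e:equal}
\sum_{j=0}^{2N-1}|\alpha_j-\Lambda|+\sum_{i=1}^N|w_i-\Lambda|=o(N\Lambda).
\end{equation}
The short entries have total length $O(N)=o(N\Lambda)$. By Lemma~\ref{l:mirror}(a), the increment of $X$ across block $i$ is $-(J/c_1+o(1))\sigma w_i$. The increments across islands sum to $O(\eta)$. Hence $X_0=(J/c_1+o(1))\zeta$.

Since $R=0$ and $M$ is invertible, \eqref{e:base} gives $\omega-\omega^*=O(\zeta)$. Linearizing its first two coordinates and eliminating $\kappa_0$ gives $J(t_0-t^*)=-c_1X_0+o(\zeta)$. So $t_0=t^*-\zeta+o(\zeta)$.

Return to the original units. By \eqref{e:equal}, the leader's last switching point is at $t^*+2\zeta+o(\zeta)$. Between her first and last switching points, the function $\theta\mapsto\int_{t_0}^\theta(\ell-\frac23)$ is piecewise linear. Its values at her switching points are alternately $o(\zeta)$ and $\frac23\sigma\Lambda+o(\zeta)$, and $\sigma\Lambda=\zeta/N$. So \eqref{e:outcome} holds with $\ell$ in place of $P$ and $o(1)$ in place of $\epsilon$. Finally,
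\[
|P-\ell|\le|q-\ell|+n|B-b|+n\,\ell b .
\]
Each term on the right has integral $O(N\sigma)=o(\zeta)$, because there are $O(N)$ switching points and the short entries have total length $O(N\sigma)$. This proves (ii).

For (i), take a single front and $\delta=\sqrt\sigma$. The two indifference conditions are $G_1(t_0,\kappa_0)+O(\sigma)=0$ and $G_2(t_0,\kappa_0)+O(\sigma)=0$. Since $J\ne0$, rule (e), restricted to $(t_0,\kappa_0)$, yields a solution within $\delta$ of $(t^*,\kappa^*)$. Step 5 applies unchanged. \qed

\subsection*{Proof of Corollary \ref{c:limit}}

Take $\epsilon=1/5$. Different values of $N$ give different numbers of switches, which proves the first claim. Next choose $\eta_1>\eta_2>\cdots$ in $(0,\bar\eta]$ so that the corresponding widths satisfy $\zeta_{k+1}\le\zeta_k/4$. For each $k$, let $\sigma=\eta_k/N$ and $N\to\infty$. The outcomes are bounded, so they have a weak$^*$ limit point $Q_k$. By \eqref{e:outcome}, $|\int_I(Q_k-P^{\zeta_k})|\le\zeta_k/5$ for every bounded interval $I$.

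If $k<k'$ and $I=[t^*-\zeta_k,\,t^*-\zeta_{k'}]$, then $\int_IQ_k\ge\zeta_k/2-\zeta_k/5$, while $\int_IQ_{k'}\le\zeta_k/20$. So the $Q_k$ are distinct, and each is positive on a positive-measure set below $t^*$. Also $\int_{t^*}^{t^*+2\zeta_k}(1-Q_k)\ge2\zeta_k/3-\zeta_k/5>0$. \qed

\section*{Appendix B: Monotone Equilibria and Well-Informed Leaders}

In this appendix signals are in their original units, and $\rho=r^2=1/(1+\gamma^2)$. The functions $S$ and $W$ and the number $a$ are those in the proof of Lemma~\ref{l:regular}(b).

\begin{lemma}\label{l:sym}
In the linear case every equilibrium is symmetric.
\end{lemma}

\begin{proof}
Follower $j$'s gain after $\eff$ has the sign of the real-analytic function
\[
V_j(x)=\int\phi_{\sigma_F}(x-\theta)\,q(\theta)\Bigl[\theta-\frac1n\sum_{i\ne j}B_i(\theta)\Bigr]\dd\theta .
\]
The leader exerts effort if $y>1$ and does not if $y<0$. Therefore $\EE[\theta\mid x,\eff]=\rho x+s^2\EE[y\mid x,\eff]$ tends to $\pm\infty$ as $x\to\pm\infty$. So $V_j$ is negative for low $x$ and positive for high $x$, and $b_j-b_k$ has bounded support. Optimality gives $(b_j-b_k)(V_j-V_k)\le0$. Integrating over $x$ yields $\frac1n\int q\,(B_j-B_k)^2\dd\theta\le0$. Hence $B_j=B_k$ and $V_j=V_k$. The zeros of $V_j$ are isolated, so $b_j=b_k$ almost everywhere.
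\end{proof}

\subsection*{Proof of Proposition \ref{p:monotone}}

By Lemma~\ref{l:sym}, the followers have a common threshold $x$. Write the leader's threshold as $x+\sigma\kappa$. She is indifferent when $x+\sigma\kappa=\Phi(-\kappa)$. The marginal follower is indifferent when $x+\sigma s^2H(\kappa)=cS(\kappa)$. By variation diminishing, best responses to threshold strategies are threshold strategies. So monotone equilibria correspond to the zeros of
\begin{equation}\label{e:T}
T(\kappa)=\Phi(-\kappa)-cS(\kappa)+\sigma\bigl(s^2H(\kappa)-\kappa\bigr).
\end{equation}
The first two terms sum to $W(\kappa)/\Phi(-\kappa)$. This is positive below $\kappa^*$, is negative above it, and has a simple zero there. The last term is positive for $\kappa\le0$ and negative for large $\kappa$. So all zeros of $T$ lie in a compact set that does not depend on $\sigma$. On that set, $T$ converges in $C^1$ to $W(\kappa)/\Phi(-\kappa)$ as $\sigma\to0$. Hence there is exactly one zero for small $\sigma$. \qed

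\subsection*{Proof of Proposition \ref{p:informed}}

Suppose that follower $j$ refuses on a set of signals of positive measure. Then $B_j(\theta)>0$ for every $\theta$. Given $\theta$, let $k$ be the random number of followers other than $j$ who follow, and let $\chi\in\{0,1\}$ indicate that $j$ follows. At any state where the leader exerts effort with positive probability, $\EE\,u(\theta,k+\chi)\ge0$. At that state, $j$'s payoff from effort is $\EE\,u(\theta,k+1)$, which is strictly larger. She exerts effort at all high states, so $j$ strictly prefers to follow at every signal. This is a contradiction.

Hence everybody follows, and the leader exerts effort exactly when $u(\theta,n)>0$. After $\noeff$, followers know that $u(\theta,n)\le0$ and that at most $n-1$ others exert effort, so effort is strictly unprofitable. These strategies are mutual best responses. \qed

\subsection*{Proof of Proposition \ref{p:bounds}}

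Symmetry is Lemma~\ref{l:sym}. Let $\bar x$ be the largest zero of the followers' gain. Let $\bar y\in(0,1)$ be the largest zero of the leader's gain $U(y)=y-\EE[b(x')\mid y]$, where $x'$ is a follower's signal. Below, $\bar\EE$ and $\bar\Pr$ condition only on another follower's signal being $\bar x$. Then $v=(y-\bar x)/\sigma$ is standard Gaussian, $\bar\EE[\theta\mid y]=\bar x+\sigma s^2v=y-\rho\sigma v$, and
\begin{equation}\label{e:indiff}
\bar\EE[\ell(y)\,\theta]=c\,\bar\EE[\ell(y)\,b(x')].
\end{equation}

(i) Since $b=0$ above $\bar x$, we have $U(\bar x+\sigma v)>U(\bar x-\sigma v)$ for $v>0$. So $\ell(\bar x+\sigma v)\ge\ell(\bar x-\sigma v)$. Also $\bar\EE[b(x')\mid y]\le\Phi(-av)$. By \eqref{e:indiff},
\[
0\ge\Bigl(\bar x-\frac c2\Bigr)\bar\EE[\ell]+\bar\EE\Bigl[\ell\cdot\Bigl(\sigma s^2v+\frac c2-c\,\Phi(-av)\Bigr)\Bigr].
\]
The last factor is odd and increasing in $v$, so the last expectation is nonnegative. Hence $\bar x\le c/2$.

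(ii) If $\rho^2>1/(4n)$, then $\bar\theta>1$ and there is nothing to prove. Otherwise let $\mu=\bar\EE[\ell(y)\,y]$ and $z=(x'-y)/\sigma$. Under $\bar\Pr$, the variable $z$ is standard Gaussian, and given $y$ it is $N(-\rho v,1-\rho^2)$. Given $y$ alone, as the leader sees it, $z$ is standard Gaussian. The ratio of these two conditional densities is at most $(1-\rho^2)^{-1/2}\ee^{\rho|vz|}$. Let $\tau^2=1/(4n\rho)$. When $|v|,|z|\le\tau$, the ratio is at most $\ee^{1/(2n)}$. Wherever $\ell(y)>0$ we have $\EE[b(x')\mid y]\le y$. So \eqref{e:indiff} gives
\[
\mu-\rho\sigma\phi(0)\le c\,\ee^{1/(2n)}\mu+4\Phi(-\tau).
\]
Now $c\,\ee^{1/(2n)}\le\ee^{-1/(2n)}\le1-1/(3n)$, $4\Phi(-\tau)\le2\ee^{-1/(8n\rho)}$, and $\rho\sigma\le\sigma_L$. Thus $\mu\le\bar\theta^2$.

Next, $\bar y=\EE[b(x')\mid\bar y]\le\Phi((\bar x-\bar y)/\sigma)=\bar\Pr(y>\bar y)$. Since $\ell(y)\,y\ge0$, this gives $\mu\ge\bar y^2$. If $\bar x>\bar y$, then also $\mu\ge\bar x/2\ge\bar x^2$, by (i). So $\max\{\bar x,\bar y\}\le\bar\theta$.

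(iii) Fix $\sigma_F$ and let $\sigma_L\to0$. Then $\mu\le\bar\theta^2\to0$, uniformly over equilibria. If $\bar x\ge0$, then $\mu\ge\bar\Pr(y>1)\ge\Phi(-1/\sigma)$, which stays away from zero. Hence $\bar x<0$ for small $\sigma_L$. Then $x-cb(x)$ changes sign once. By variation diminishing, its Gaussian convolution $\theta-cB(\theta)$ has at most one zero, and therefore so does the followers' gain. So $b$ is a threshold strategy, $U$ is increasing, and the equilibrium is monotone.

It remains to show that $T$ in \eqref{e:T} has exactly one zero. It is positive for $\kappa\le0$ and tends to $-\infty$ as $\kappa\to\infty$. As $\sigma_L\to0$, it converges locally uniformly to $(1-c/2)\Phi(-\kappa)+\sigma_F(H(\kappa)-\kappa)>0$. So all its zeros tend to $+\infty$. For large $\kappa$ and $a\ge1/2$, we have $\kappa+1/(2\kappa)\le H(\kappa)\le2\kappa$ and $S(\kappa)\le\Phi(-\kappa/2)$. At a zero, therefore,
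\[
2\sigma\rho\kappa\ge\sigma\rho H(\kappa)\ge\frac{\sigma}{2\kappa}-\Phi(-\kappa/2)\ge\frac{\sigma}{4\kappa},
\]
so $\kappa^2\ge1/(8\rho)$. On the half-line $\kappa\ge(8\rho)^{-1/2}$, the relations $-S'=H\cdot(\Phi(-a\kappa)-S)$ and $H'<1$ give
\[
T'(\kappa)\le2\kappa\,\Phi(-\kappa/2)-\sigma\rho\le2\kappa\,\Phi(-\kappa/2)-\frac{\sigma}{8\kappa^2}<0
\]
for small $\sigma_L$. Hence the zero is unique. \qed

\end{document}
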